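\documentclass{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calD}{{\mathcal D}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calQ}{{\mathcal Q}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\CK}{\mathcal{CK}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbZ}{{\mathbb Z}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Halphen reflections]{Halphen reflections and linear systems of plane curves with ten general base points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the linear systems of plane curves with ten very general multiple base points and non-negative canonical degree are generated from elementary ones by reflections in the classes of certain elliptic curves, which exist when nine of the points are the base points of a Halphen pencil. We prove that all but finitely many reflections of a non-special system are non-special. The Segre--Harbourne--Gimigliano--Hirschowitz conjecture for ten points, and the conjectural description of the Mori cone, are reduced to comparing the very general surface with the very general members of explicit divisors in moduli. Iterated reflections also give quadric cones on the boundary of the Mori cone.
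\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be the blow-up of the complex projective plane at ten very general points. We write $L_d(m_1,\dots,m_{10})$ for the class $dH-\sum m_iE_i$, with exponents for repeated multiplicities. The canonical class is $K=-L_3(1^{10})$, and $K^2=-1$. Put $\chi(D)=1+(D^2-K\cdot D)/2$. On any blow-up $Y$ of ten points, a class $D$ is called \emph{non-special} if
\[
h^0(Y,D)\le \max\{0,\chi(D)\}.
\]
If $D$ has non-negative degree, equality then holds by Riemann--Roch. When no surface is mentioned, $Y=X$ is understood.

The Cremona--Kantor group $\CK$ is generated by the permutations of the $E_i$ and the reflection in $H-E_1-E_2-E_3$. It fixes $K$ and preserves $h^0(X,\cdot)$. We call $L_d(m_1,\dots,m_{10})$ \emph{reduced} if $m_1\ge\dots\ge m_{10}$ and $d\ge m_1+m_2+m_3$, with no condition on signs. The Segre--Harbourne--Gimigliano--Hirschowitz (SHGH) conjecture for ten points says that reduced classes with $m_{10}\ge0$ are non-special. It implies the \emph{$(-1)$-curves conjecture}: every irreducible curve of negative self-intersection on $X$ is a $(-1)$-curve. The latter determines the Mori cone of $X$. Ten is the smallest number of points for which these conjectures are open.

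The difficulty lies in the half-space $K\cdot D>0$; the other side is covered by Harbourne's work \cite{Ha}. De~Fernex \cite{dF} proved that the quadric cone
\[
\calQ=\{L \mid L^2=K\cdot L=0,\ H\cdot L\ge0\}
\]
consists of nef classes. Ciliberto, Miranda and Ro\'e \cite{CMR} reproved this, and used it to construct $K$-positive quadric cones of nef classes for thirteen or more points. On $X$ itself, non-speciality is known for multiplicities at most $11$ \cite{DJ} and for large ranges of homogeneous systems \cite{CM,Pe}. The recent proof of Nagata's conjecture \cite{OAI} (see also \cite{Te}) shows that $L_{\sqrt{10}}(1^{10})$ is nef.

We do not prove either conjecture. What we give is an inductive structure on all $K$-positive classes, a proof of the inductive step with finitely many exceptions for each class, and a precise statement of what is missing.

Let $F_0=L_3(1^9,0)$ and let $\calF$ be its $\CK$-orbit. By \cite[Theorem 1]{CMR}, $\calF$ is the set of primitive integral classes in $\calQ$. For $F\in\calF$ and an integer $k\ge2$, define the \emph{Halphen class}
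\[
C=C_{F,k}=(k-1)F-K,\qquad\text{so that}\qquad C^2=-1,\quad K\cdot C=1,\quad F\cdot C=0.
\]
For instance $C_{F_0,k}=L_{3k}(k^9,1)$. This class is represented by an elliptic curve when the first nine points are the base points of a Halphen pencil of index $k$ and the tenth is general. In this way every Halphen class $C$ gives an irreducible divisor $\calH_C$ in the moduli space of ten points (see \S\ref{sec:halphen}). We write $X_C$ for the surface corresponding to a very general point of $\calH_C$.

There are two involutions attached to $C$:
\[
\rho_C(D)=D+2(D\cdot C)\,C,\qquad \tau_C(D)=D+\bigl(2(D\cdot C)-1\bigr)C .
\]
The first is an isometry and the second preserves $\chi$. If $D\cdot C>0$ and $D\cdot F>0$, we call $\tau_C(D)$ a \emph{Halphen transform} of $D$.

Finally, a class $D$ with $K\cdot D\ge-1$ is \emph{elementary} if it is $\CK$-equivalent to a class of negative degree, or to a reduced class $D'$ such that $D'\cdot F_0=0$ or $K\cdot D'\le D'\cdot F_0$.

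\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item Every integral class $D$ with $K\cdot D\ge-1$ is obtained from an elementary class by finitely many Halphen transforms.
\item Elementary classes, and all their Halphen transforms, are non-special.
\item If $D$ is non-special, then all but finitely many of its Halphen transforms are non-special.
\item Let $L_d(m_1,\dots,m_{10})$ be non-special, with $d,m_i\ge0$ and $a=3d-m_1-\dots-m_9>0$. Let $k\ge2$ satisfy $ka>m_{10}$ and $k^2\ge3d\,m_9(m_9+1)$, and put $n=2(ka-m_{10})-1$. Then
\[
L_{d+3kn}(m_1+kn,\dots,m_9+kn,m_{10}+n)
\]
is non-special.
\end{enumerate}
\end{theorem}

Parts (3) and (4) can be iterated any number of times, and $\chi$ does not change along the way. So they apply to systems of fixed virtual dimension whose degrees and multiplicities are arbitrarily large.

The next result says that a counterexample on $X$ forces something new to appear on one of the divisors $\calH_C$. Its hypotheses only compare $X_C$ with $X$. They assume nothing about which systems are special, or which curves exist, on $X$.

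\begin{theorem}\label{thm:reduction}
\leavevmode
\begin{enumerate}
\item Suppose that for every Halphen class $C=C_{F,k}$, every class $D$ which is non-special on $X$ and satisfies $K\cdot D\ge-1$, $D\cdot C>0$ and $D\cdot F>0$ remains non-special on $X_C$. Then the SHGH conjecture holds for ten points.
\item Suppose that for every Halphen class $C$, every irreducible curve of negative self-intersection on $X_C$, other than $C$, has a class which is effective on $X$. Then the $(-1)$-curves conjecture holds for ten points.
\end{enumerate}
\end{theorem}

When several Halphen conditions can be imposed independently, the whole cone $\calQ$ can be reflected. A \emph{root} is a vector of square $-2$ in the lattice $\Lambda=K^\perp\subset\Pic(X)$.

\begin{theorem}\label{thm:cones}
Let $F_1,\dots,F_j\in\calF$ be linearly independent, let $C_i=C_{F_i,k_i}$, and let $\Lambda_0\subset\Lambda$ be the saturation of the lattice spanned by the $F_i$. Assume that there are a smooth plane cubic $B$ and a homomorphism $\psi\colon\Lambda_0\to\Pic^0(B)$ with no root in its kernel, such that $\psi(F_i)$ has order $k_i$ for each $i$. Then the quadric cone $\rho_{C_1}\cdots\rho_{C_j}(\calQ)$ consists of nef classes of square zero on $X$, and so lies on the boundary of the Mori cone.

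The assumption always holds if $j\le2$. For $j=2$ these cones are $K$-positive away from the origin, and they form infinitely many $\CK$-orbits.
\end{theorem}

Reflecting in a curve which does not deform is Petrakiev's idea \cite{Pe}. It was formulated for nef classes by Dionne and Roth \cite{DR}, and it has recently been used by Laface and Ugaglia \cite{LU} and by Pokora and Szemberg \cite{PS}. Lemma \ref{lem:reflection} below is a variant of these results. The new point is that the Halphen classes are numerous enough to reach every $K$-positive class.

Section \ref{sec:descent} contains this numerical descent. Section \ref{sec:reflection} treats the reflection, and Section \ref{sec:halphen} the divisors $\calH_C$. The proofs are completed in Sections \ref{sec:systems} and \ref{sec:cones}.

\section{Descent on the canonical degree}\label{sec:descent}

\begin{lemma}\label{lem:reduced}
Let $D=L_d(m_1,\dots,m_{10})$ be an integral reduced class. Put $a=D\cdot F_0$ and $\kappa=K\cdot D$. Then $m_{10}=a+\kappa$ and $D=P-m_{10}K$, where $P$ is a non-negative integral combination of
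\begin{equation}\label{eq:gens}
H,\quad H-E_1,\quad 2H-E_1-E_2,\quad 3H-E_1-\dots-E_i\quad(3\le i\le9).
\end{equation}
Moreover
\[
-K\cdot P=a\ge0,\qquad P^2\ge0,\qquad D^2=P^2+a^2-\kappa^2 .
\]
If $a=0$, then $P$ is a multiple of $F_0$. If $a>0$ and $P^2=0$, then $P=\frac a2(H-E_1)$.
\end{lemma}

\begin{proof}
The first equality follows from $E_{10}=F_0+K$. The coefficients of $P$ in \eqref{eq:gens} are $d-m_1-m_2-m_3$ and the differences $m_i-m_{i+1}$ for $1\le i\le9$. Since $P\cdot E_{10}=0$, we have $-K\cdot P=P\cdot F_0=a$, and the formula for $D^2$ follows. Two distinct classes in \eqref{eq:gens} have positive intersection. All of them have positive square, except $H-E_1$ and $F_0$, which have square zero. This gives the remaining assertions.
\end{proof}

If all classes in the $\CK$-orbit of an integral class have non-negative degree, then the orbit contains a reduced class: take one of least degree and order its multiplicities.

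For any class $C$ with $C^2=-1$ and $K\cdot C=1$ we have
\begin{equation}\label{eq:chi}
\chi(D+nC)-\chi(D)=n\Bigl(D\cdot C-\frac{n+1}2\Bigr).
\end{equation}
Hence $\tau_C$ preserves $\chi$. It is an involution because $\tau_C(D)\cdot C=1-D\cdot C$. These remarks apply to $C=-K$ as well as to the Halphen classes.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
We use induction on $\kappa=K\cdot D$. All the notions involved are $\CK$-equivariant. So if $D$ is not elementary, we may assume that it is reduced, with $\kappa>a>0$ in the notation of Lemma \ref{lem:reduced}. Choose $k\ge2$ with $(k-1)a\le\kappa<ka$, and put $C=C_{F_0,k}$ and $D_1=\tau_C(D)$. Then $D\cdot C=(k-1)a-\kappa\le0$, so $D_1\cdot C>0$. Also $D_1\cdot F_0=a>0$. Thus $D$ is a Halphen transform of $D_1$. Finally
\[
K\cdot D_1=2(k-1)a-\kappa-1 .
\]
This is at least $-1$ because $\kappa<ka\le2(k-1)a$, and it is at most $\kappa-1$.
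\end{proof}

There is a parallel statement for classes of square zero.

\begin{lemma}\label{lem:nulldescent}
Let $L$ be an integral class of positive degree with $L^2=0$ and $K\cdot L>0$. Then either $L$ is $\CK$-equivalent to a multiple of $L_{13}(5,4^9)$, or there is a Halphen class $C$ such that $L_1=\rho_C(L)$ has positive degree and satisfies $L_1\cdot C>0$ and $0\le K\cdot L_1<K\cdot L$.
\end{lemma}

\begin{proof}
Reflections in vectors of negative square preserve each half of the light cone. So they preserve the positivity of the degree of $L$, and we may assume that $L$ is reduced. Lemma \ref{lem:reduced} gives $\kappa^2=P^2+a^2$. Here $a>0$, since $a=0$ would give $P^2=0$ and $\kappa=0$.

If $P^2=0$, then $\kappa=a$ and $L=\frac a2(H-E_1-4K)=\frac a2L_{13}(5,4^9)$. Otherwise $\kappa>a$. Choose $k\ge2$ with $(k-1)a<\kappa\le ka$, and put $C=C_{F_0,k}$. Then $L_1\cdot C=\kappa-(k-1)a>0$, and $K\cdot L_1=2(k-1)a-\kappa$ lies in $[0,\kappa)$.
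\end{proof}

\section{Reflection in an elliptic curve}\label{sec:reflection}

Let $\pi\colon\calX\to\Delta$ be a family of blow-ups of the plane at ten distinct points, over a small disc with coordinate $t$, and let $X_t$ be its fibres.

\begin{lemma}\label{lem:reflection}
Let $C\subset X_0$ be a smooth elliptic curve with $C^2=-1$, whose class is not effective on $X_t$ for $t\ne0$. Let $D$ be an integral class with $e=-D\cdot C\ge0$.
\begin{itemize}
\item[(a)] For general $t$ we have $h^0(X_t,D)\le h^0(X_0,D-2eC)$.
\item[(b)] If the square of the degree zero line bundle $\calO_C(D-eC)$ is non-trivial, then for general $t$ we have $h^0(X_t,D)\le h^0(X_0,D-(2e+1)C)$.
\item[(c)] If a real class $L$ is nef on $X_0$, then $\rho_C(L)$ is nef on $X_t$ for very general $t$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $N=\calO_C(C)$. Since $H^0(N)=0$, the relative Hilbert scheme is unramified over $\Delta$ at $[C]$, and by assumption it does not dominate $\Delta$ there. So for some $r\ge1$ the curve $C$ has a flat lifting $C_r\subset\calX$ over $\bbC[t]/(t^r)$ which does not lift over $\bbC[t]/(t^{r+1})$. The ideal $I$ of $C_r$ is locally generated by a regular sequence $(y,t^r)$. The bundle $V=I/(I^2+tI)$ on $C$ fits in a sequence
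\[
0\to\calO_C\to V\to N^{-1}\to0,
\]
where $\calO_C$ is generated by $t^r$. This sequence does not split. Indeed, the preimage in $I$ of a complement to $\calO_C$ would locally have the form $(y+ct^r,t^{r+1})$, and would define a further lifting.

A non-split extension of a line bundle of degree $1$ by $\calO_C$ is stable. By Atiyah \cite{At}, $V\otimes V^\vee$ is then the sum of the four line bundles with trivial square. As $V\cong V^\vee\otimes N^{-1}$, the bundle $V^{\otimes2i}$ is a sum of line bundles $N^{-i}\otimes\xi$ with $\xi^2$ trivial. Likewise $V^{\otimes(2i+1)}$ is a sum of stable bundles $V\otimes N^{-i}\otimes\xi$. Now $\Sym^lV$ is a direct summand of $V^{\otimes l}$, and $\Sym^lV\otimes\calO_C(D)$ has slope $l/2-e$. Therefore
\begin{equation}\label{eq:vanishing}
H^0\bigl(C,\Sym^lV\otimes\calO_C(D)\bigr)=0\qquad\text{for }0\le l<l_0,
\end{equation}
with $l_0=2e$ in general, and with $l_0=2e+1$ under the hypothesis of (b).

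Let $\calD$ be the line bundle of class $D$ on $\calX$. The sheaf $I^l/I^{l+1}$ is locally free on $C_r$, and the powers of $t$ filter it with $r$ quotients isomorphic to $\Sym^lV$. By \eqref{eq:vanishing}, every section of $\calD$ near $X_0$ lies in $I^{l_0}\calD$. Its restriction to $X_0$ therefore vanishes to order at least $l_0$ along $C$. The sheaf $\pi_*\calD$ is locally free, of rank $h^0(X_t,D)$ for general $t$, and its fibre at $0$ injects into $H^0(X_0,D)$. This proves (a) and (b).

For (c), let $Z$ be a class which is effective on $X_t$ for very general $t$, hence for all $t$. Then $\rho_C(Z)$ is effective on $X_0$. This is clear if $Z\cdot C\ge0$, and it follows from (a) otherwise. Hence $\rho_C(L)\cdot Z=L\cdot\rho_C(Z)\ge0$.
\end{proof}

\section{Halphen divisors}\label{sec:halphen}

Let $M$ be the space of ordered sets of ten points $p_1,\dots,p_{10}$ of the plane, no three collinear, up to projectivities. It is smooth and irreducible of dimension $12$, and it carries the family of blow-ups $X_x$, $x\in M$. Let $M^\circ\subset M$ be the set of configurations which stay in $M$ under every sequence of quadratic transformations based at three of the points. Each $w\in\CK$ induces a birational map of $M$. This map preserves $M^\circ$, is a local isomorphism at its points, and changes only the marking of the surface, by $w$ (see \cite{DO}).

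The locus where a given class is effective is closed. So a class which is nef at one point of an irreducible family is nef at its very general point.

We recall some classical facts (see \cite[\S2]{CD}). Suppose that $p_1,\dots,p_9$ lie on a unique cubic $B$, and that $B$ is smooth. Put $\eta=\calO_B(3)(-p_1-\dots-p_9)\in\Pic^0(B)$. For $c\ge0$ we have
\begin{equation}\label{eq:halphen}
h^0(cF_0)=1+\#\{1\le i\le c\mid \eta^{i}\cong\calO_B\}.
\end{equation}
If $\eta$ has order $k$, then $|kF_0|$ defines an elliptic fibration on the blow-up of $p_1,\dots,p_9$, with multiple fibre $kB$. The strict transform of a smooth fibre through $p_{10}$ has class $C_{F_0,k}$.

For $C=C_{F_0,k}$, let $\calH_C\subset M$ be the closure of the locus where $\eta$ has order $k$. This locus is dominated by the space of data $(B,\eta,p_1,\dots,p_8,p_{10})$. That space is irreducible, because the monodromy of plane cubics is transitive on points of order $k$. By Lemma \ref{lem:periods} below, $\calH_C$ is a divisor meeting $M^\circ$. For the other Halphen classes we define $\calH_C$ by changing the marking.

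Let $A\subset M$ be the locus where all ten points lie on a smooth cubic $B$. We also write $B\in|-K|$ for its strict transform. For $x\in A$, restriction to $B$ gives a homomorphism $\varphi_x\colon\Lambda\to\Pic^0(B)$.

\begin{lemma}\label{lem:periods}
Let $F_i$, $C_i$, $\Lambda_0$ and $\psi$ be as in Theorem \ref{thm:cones}, with $j\ge0$. There is a point $x\in A\cap M^\circ$ with the following properties.
\begin{enumerate}
\item $\varphi_x$ extends $\psi$, and $\varphi_x(D)$ has infinite order for all $D\in\Lambda\setminus\Lambda_0$.
\item The divisors $A,\calH_{C_1},\dots,\calH_{C_j}$ are smooth at $x$ and meet transversally there.
\item Let $y\notin A$ be close to $x$. If $y\in\calH_{C_i}$, then $C_i$ is the class of a smooth elliptic curve on $X_y$. Otherwise $C_i$ is not effective on $X_y$.
\item Every class in $\calQ$ is nef on $X_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Restriction gives a map $B^{10}\to\Hom(\Lambda,\Pic^0(B))$. In the basis of $\Lambda$ formed by the $E_i-E_{i+1}$ and $H-E_1-E_2-E_3$, one sees that it is a translate of an isogeny. So it is \'etale and surjective. Since $\Lambda/\Lambda_0$ is free, a very general extension $\varphi$ of $\psi$ satisfies (1). Choose ten points of $B$ which map to $\varphi$.

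No root lies in $\ker\varphi$, so these points are distinct and no three are collinear. A quadratic transformation based at three of them gives ten points on a smooth cubic again. The new homomorphism differs from $\varphi$ by an element of $\CK$, so it has no root in its kernel either. Hence the points define $x\in A\cap M^\circ$.

Choose a marking in which $F_i=F_0$; if $j=0$, use any marking. Near $x$ the first nine points lie on a unique cubic, which is smooth. The locus $A$ is defined by the condition that $p_{10}$ lie on this cubic, so it is a smooth divisor. The locus $\calH_{C_i}$ is defined by one equation $f_i=0$, where $f_i$ is a local coordinate of $\eta^{k_i}$ on the Jacobian. The $F_i$ are linearly independent and the map above is \'etale. So the pull-backs of $f_1,\dots,f_j$ to $B^{10}$ have independent differentials. As $B^{10}$ maps to $A$ near our configuration, (2) follows.

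Keep the same marking. Along $\calH_{C_i}$ we have $h^0(k_iF_0)=2$, so the Halphen pencils vary holomorphically. They are spanned by $b^{k_i}$ and $g$, where $b$ is an equation of the strict transform of the cubic in the nine-point blow-up, and $g$ vanishes nowhere on that curve. Thus all fibres close to the multiple fibre, and distinct from it, are smooth, uniformly near $x$. For $y\notin A$ close to $x$, the fibre through $p_{10}$ is one of these. Off $\calH_{C_i}$, formula \eqref{eq:halphen} shows that the multiple cubic is the only member of $|k_iF_0|$, and it misses $p_{10}$ when $y\notin A$. This proves (3).

Each $F\in\calF$ becomes $F_0=B+E_{10}$ in a suitable marking of $X_x$, so it is nef. The rays of these classes are dense in $\calQ$, which gives (4).
\end{proof}

For $j=1$ the lattice $\Lambda_0=\bbZ F_1$ has no roots, so the lemma applies to every Halphen class. By (1), the resulting point $x$ lies on $\calH_{C_1}$ and on no other $\calH_C$. In particular \emph{the divisors $\calH_C$ are pairwise distinct}.

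\section{Non-special systems}\label{sec:systems}

\begin{proposition}\label{pro:transfer}
If $D'=\tau_C(D)$ is a Halphen transform of $D$, then $h^0(X,D')\le h^0(X_C,D)$. In particular, if $D$ is non-special on $X_C$, then $D'$ is non-special on $X$.
\end{proposition}

\begin{proof}
We may assume that $C=C_{F_0,k}=kF_0-E_{10}$. Put $e=-D'\cdot C=D\cdot C-1\ge0$, so that $D=D'-(2e+1)C$. The class $G=D'-eC$ is orthogonal to $C$. Hence
\[
G\cdot E_{10}=k\,G\cdot F_0=k\,D\cdot F_0\ne0 .
\]
On $X_C$, the curve $C$ is the strict transform of a smooth fibre $\Gamma$ of the Halphen fibration. Under the isomorphism $C\cong\Gamma$, the bundle $\calO_C(G)$ is the twist by $-(G\cdot E_{10})p_{10}$ of a line bundle which does not depend on $p_{10}\in\Gamma$. Since $p_{10}$ is very general, $\calO_C(G)$ has infinite order.

Take a small disc in $M$ through the point corresponding to $X_C$, not contained in $\calH_C$. By \eqref{eq:halphen}, $C$ is not effective on the other fibres. Lemma \ref{lem:reflection}(b) and semicontinuity give the inequality. The last assertion follows from $\chi(D')=\chi(D)$.
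\end{proof}

\begin{proposition}\label{pro:elementary}
An elementary class $D$ is non-special on $X$. It is also non-special on $X_C$ for every $C=C_{F,k}$ with $D\cdot F>0$.
\end{proposition}

\begin{proof}
Put $S=M$ in the first case and $S=\calH_C$ in the second. Let $x\in S\cap A$ be given by Lemma \ref{lem:periods}, with $\Lambda_0=0$ or $\Lambda_0=\bbZ F$ respectively. Then $S\not\subset A$. Classes of negative degree are not effective. So after a change of marking we may assume that $D$ is reduced, and that either $a=0$, or $a>0$ and $-1\le\kappa\le a$, in the notation of Lemma \ref{lem:reduced}.

Suppose $a=0$. Then $D=cF_0-\kappa E_{10}$ for some integer $c$. We have $F_0\notin\Lambda_0$, since in the second case $D\cdot F>0=D\cdot F_0$. So $\eta$ has infinite order at $x$, and therefore at a very general point of $S$. There $h^0(cF_0)\le1$, and $p_{10}$ is not on the cubic through the other points. Thus $h^0(D)=0$ if $\kappa\ge1$, while $h^0(D)\le1=\chi(D)$ if $\kappa\in\{-1,0\}$.

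Suppose $a>0$. Put $b=\max\{\kappa,0\}\le a$, and consider on $X_x$ the class
\[
G=P+(a-b)B .
\]
The classes \eqref{eq:gens} are nef on $X_x$, and $G\cdot B=b\ge0$. So $G$ is nef, and $G^2=P^2+a^2-b^2$. If $G^2>0$, then $h^0(X_x,K+G)=\chi(K+G)$ by Kawamata--Viehweg vanishing. If $G^2=0$, then $G$ is a multiple of $H-E_1$; in this case $K+G$ meets the nef class $H-E_1$ negatively and is not effective. Either way, $K+G$ is non-special on $X_x$.

If $\kappa=-1$, then $D=K+G$ and we conclude by semicontinuity. If $\kappa\ge0$, then $K+G=D-(2\kappa+1)B$, and this class has the same $\chi$ as $D$ by \eqref{eq:chi}. The class $D-\kappa B\in\Lambda$ is not in $\Lambda_0$: it is non-zero because $a>0$, and in the second case it meets $F$ positively. So its restriction to $B$ has infinite order. Now apply Lemma \ref{lem:reflection}(b) to the curve $B$, with $e=\kappa$, on a small disc in $S$ through $x$ which is not contained in $A$.
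\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Part (2) follows from Propositions \ref{pro:transfer} and \ref{pro:elementary}.

If $D$ is non-special on $X$, then the locus where it is special is a proper Zariski closed subset of $M$. It contains only finitely many of the distinct irreducible divisors $\calH_C$. Proposition \ref{pro:transfer} gives (3).

In (4), the displayed class is the Halphen transform of $D=L_d(m_1,\dots,m_{10})$ with respect to $C=C_{F_0,k}$. So it suffices to show that $h^0(X_C,D)=h^0(X,D)$. This is clear if some $m_i$ exceeds $d$. Otherwise, consider the matrix which evaluates, on forms of degree $d$, the partial derivatives of order $m_i-1$ at $p_i$, for all $i$ with $m_i>0$. Let $\mu$ be a minor which is not identically zero and whose size is the generic rank. It is homogeneous of degree at most $d\,m_9(m_9+1)/2$ in $p_9$.

Choose a configuration with $\mu\ne0$ and with $p_1,\dots,p_9$ on a smooth cubic $B$, and let $p_9$ move on $B$. Then $\mu$ vanishes for at most $3d\,m_9(m_9+1)/2\le k^2/2$ positions of $p_9$. The number of positions for which $\eta$ has order $k$ is
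\[
k^2\prod_{\ell\mid k,\ \ell\text{ prime}}(1-\ell^{-2})>\frac{6}{\pi^2}\,k^2>\frac{k^2}2 .
\]
So $\mu$ is not identically zero on the irreducible space of data $(B,\eta,p_1,\dots,p_8,p_{10})$. Hence the matrix has its generic rank at a general point of $\calH_C$.
\end{proof}

For example, Theorem \ref{thm:main}(4) applied to $H$ shows that for every $k\ge2$, with $n=6k-1$, the class $L_{3kn+1}((kn)^9,n)$ defines a net.

\begin{proof}[Proof of Theorem \ref{thm:reduction}(1)]
Let $D$ be reduced with $m_{10}\ge0$. If $\kappa<0$, its non-speciality is known \cite{Ha}. It can also be seen directly: on $X_x$ with $x\in A$, the class $D-K=P+(m_{10}+1)B$ is nef and big, because $m_{10}+1\le a$.

We prove by induction on $K\cdot D$ that every class $D$ with $K\cdot D\ge-1$ is non-special. For elementary classes this is Proposition \ref{pro:elementary}. Otherwise, the proof of Theorem \ref{thm:main}(1) exhibits $D$ as a Halphen transform $\tau_C(D_1)$ with $-1\le K\cdot D_1<K\cdot D$. By induction $D_1$ is non-special on $X$. By hypothesis it is non-special on $X_C$, and Proposition \ref{pro:transfer} applies.
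\end{proof}

\section{The boundary of the Mori cone}\label{sec:cones}

\begin{proof}[Proof of Theorem \ref{thm:reduction}(2)]
We first show, by induction on $K\cdot L$, that every integral class $L$ of positive degree with $L^2=0$ and $K\cdot L\ge0$ is nef on $X$. If $K\cdot L=0$, this is de~Fernex's theorem, or Lemma \ref{lem:periods}(4). The class $L_{13}(5,4^9)=\rho_{-K}(H-E_1)$ is nef by Lemma \ref{lem:reflection}(c), applied to the curve $B$ at a point of $A$.

In the remaining cases, take $C$ and $L_1$ as in Lemma \ref{lem:nulldescent}. By induction $L_1$ is nef on $X$. Consider an irreducible curve on $X_C$. If its self-intersection is non-negative, then $L_1$ meets it non-negatively by the Hodge index theorem. If it is $C$, then $L_1\cdot C>0$. In all other cases its class is effective on $X$ by hypothesis, so $L_1$ again meets it non-negatively. Thus $L_1$ is nef on $X_C$, and $L=\rho_C(L_1)$ is nef on $X$ by Lemma \ref{lem:reflection}(c).

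Rational rays are dense in the light cone. So all real classes $L$ of positive degree with $L^2=0$ and $K\cdot L>0$ are nef.

Now let $Z$ be an irreducible curve on $X$ with $Z^2<0$ which is not a $(-1)$-curve. By adjunction, $\kappa=K\cdot Z\ge0$. The class $u=Z+\kappa K$ lies in $K^\perp$, and $u^2=Z^2+\kappa^2<\kappa^2$. The real space $K^\perp$ has signature $(1,9)$. Let $v$ range over its vectors of square $1$ and positive degree. The infimum of $v\cdot u$ is $\sqrt{u^2}$ if $u$ lies in the closed positive cone, and it is $-\infty$ otherwise. In either case some $v$ satisfies $v\cdot u<\kappa$. Then $L=v-K$ has positive degree, $L^2=0$ and $K\cdot L=1$, but $L\cdot Z=v\cdot u-\kappa<0$. This contradicts the nefness of $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cones}]
Let $x$ be given by Lemma \ref{lem:periods}. Choose a small neighbourhood $S_0$ of $x$ such that each $S_i=S_0\cap\calH_{C_1}\cap\dots\cap\calH_{C_i}$ is a connected submanifold of codimension $i$. None of them is contained in $A$. A class $L\in\calQ$ is nef at $x$, hence at a very general point of $S_j$.

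Suppose that a class $L'$ is nef at a very general point $y\in S_i$, with $i\ge1$. Take a small disc in $S_{i-1}\setminus A$ which meets $S_i$ only at $y$. By Lemma \ref{lem:periods}(3) we may apply Lemma \ref{lem:reflection}(c) to $C_i$. So $\rho_{C_i}(L')$ is nef at some point of $S_{i-1}$, and therefore at a very general one. After $j$ steps we find that $\rho_{C_1}\cdots\rho_{C_j}(L)$ is nef on $X$.

The assumption is clear for $j\le1$. Let $j=2$, and let $\alpha\in\Lambda_0$ be a root. The reflection in $\alpha$ exchanges $F_1$ and $F_2$, which are the only primitive isotropic vectors of positive degree in $\Lambda_0$. Hence $F_1-F_2$ is an integral multiple of $\alpha$. Choose for $\psi(F_1)$ and $\psi(F_2)$ distinct points of orders $k_1$ and $k_2$, and extend $\psi$ to $\Lambda_0$ using the divisibility of $\Pic^0(B)$. Then $\psi(\alpha)\ne0$.

The cone $\rho_{C_1}\rho_{C_2}(\calQ)$ spans the hyperplane orthogonal to $v=\rho_{C_1}\rho_{C_2}(K)$. We have $v^2=-1$ and
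\[
K\cdot v=(K+2C_1)\cdot(K+2C_2)=4(k_1-1)(k_2-1)\,F_1\cdot F_2-1\ge3 .
\]
The number $|K\cdot v|$ is a $\CK$-invariant of the cone, and it takes infinitely many values. The plane spanned by $K$ and $v$ has signature $(1,1)$, so its orthogonal complement is negative definite. Hence the cone meets $K^\perp$ only at the origin. It is connected away from the origin, and it contains $\rho_{C_1}(F_2)$, whose canonical degree is $2(k_1-1)F_1\cdot F_2>0$. So it is $K$-positive.
\end{proof}

\begin{remark}
The argument just given cannot remove the hypotheses of Theorem \ref{thm:reduction}. Each reflection uses one of the twelve parameters of $M$, whereas the descent of Section \ref{sec:descent} comes with no such bound on its length. Theorem \ref{thm:main}(3) avoids this loss of parameters, at the price of finitely many possible exceptions at each step. To prove the SHGH conjecture for ten points along these lines, it remains to show that these exceptions do not occur.
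\end{remark}

\end{document}
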